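\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Constant curvature and the Cheeger constant]{Flat and hyperbolic surfaces do not maximize the Cheeger constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\sc Abstract.-} Every closed surface of nonpositive Euler characteristic carries a smooth metric whose Cheeger constant exceeds that of every constant curvature metric of the same area. This answers a question of Papasoglu in the negative in every positive genus.}

\section{Introduction}

Papasoglu \cite{P} and Balacheff and Sabourau \cite{BS} showed that the Cheeger constant $h$ and the area $A$ of a closed Riemannian surface satisfy $h^2A\leq C$, with $C$ depending only on the genus. Papasoglu asked whether the Cheeger constant is always bounded by that of some surface of constant curvature with the same genus and area. We show that this fails in every positive genus, and also on every nonorientable surface other than the projective plane. We do not decide the question for the sphere or the projective plane.

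The torus is where one would most expect a positive answer. Among metrics of given area, the flat hexagonal torus maximizes the systole, by Loewner's theorem \cite{Pu}, and the first eigenvalue, by Nadirashvili \cite{N}. It has the largest Cheeger constant among flat tori, with $h^2A=32/\sqrt3$. We give an explicit deformation of it with
\[
h^2A=\frac{32}{\sqrt3}\left(1+\frac{\varepsilon^2}{18}+O(\varepsilon^4)\right).
\]
The reason is that it takes two parallel curves to bisect a torus, so one of them may be shortened if the other is lengthened.

For hyperbolic surfaces, Adams and Morgan \cite{AM} described the isoperimetric regions and Benson \cite{B} studied those which realize the Cheeger constant. The supremum of $h$ over hyperbolic metrics of a given genus is not known; see Budzinski, Curien and Petri \cite{BCP} for an upper bound in large genus. We beat this supremum without computing it. The basic move is familiar from systolic geometry (see Calabi \cite{C}): if the minimizing curves do not fill the surface, enlarge the metric along them. Here one must also deal with circles and horocycles, which do fill open sets, and with maximizing sequences that develop cusps.

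It also follows that the normalized Ricci flow can decrease the Cheeger constant of a negatively curved surface (Remark \ref{ricci}).

The standard facts that we use about sets of finite perimeter can be found in Maggi \cite{Mag}.

\section{The proof}

Let $(X,g)$ be a complete Riemannian surface of finite area $A$. For a set $E$ with area $|E|$ and perimeter $P(E)$, write $m(E)=\min\{|E|,A-|E|\}$. Define
\[
h=\inf_{m(E)>0}\frac{P(E)}{m(E)},\qquad J(g)=h^2A.
\]
The infimum is the same over smooth regions and over sets of finite perimeter. The quantity $J$ is invariant under scaling, and it is continuous under bi-Lipschitz changes of metric with constant tending to $1$.

Our examples on the torus and the Klein bottle have the form
\begin{equation}\label{metric}
g=f(y)^2\,dx^2+f(y)^{-2}\,dy^2,
\end{equation}
with area element $dx\,dy$. We first check that, for $f$ close to $1$, horizontal circles are shortest for the area they enclose.

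\begin{proposition}\label{circles}
Let $f:\mathbb{R}\to\mathbb{R}$ be smooth, with $|f-1|\leq1/100$ and $|f''|\leq1/100$, and let $1\leq a\leq2$. Give the cylinder $(\mathbb{R}/a\mathbb{Z})\times\mathbb{R}$ the metric \eqref{metric}. Let $\gamma$ be a closed curve with $\int_\gamma dx=a$ and mean height $\bar y=a^{-1}\int_\gamma y\,dx$. Then $\gamma$ has length at least $af(\bar y)$.
\end{proposition}

\begin{proof}
We may assume that the length $L$ is at most $2a$, so that $\int_\gamma|dx|\leq3a$. Let $y_0$ be the height of some point of $\gamma$, and let $d=\max_\gamma|y-y_0|$. Then $|\bar y-y_0|\leq3d$. Put $F=af(\bar y)$ and $G=\int_\gamma f\,dx$, and expand $f$ about $y_0$ in both. The constant and linear terms agree, so
\[
F-G\leq\frac{9ad^2+3ad^2}{200},\qquad F^2-G^2\leq2F(F-G)\leq d^2 .
\]
Since $\gamma$ is closed, $\int_\gamma|dy|\geq2d$. By Minkowski's inequality,
\[
L^2\geq G^2+\left(\int_\gamma\frac{|dy|}{f}\right)^2\geq G^2+d^2\geq F^2.\qedhere
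\]
\end{proof}

The isoperimetric problem on flat tori and Klein bottles is solved in \cite{HHM}. We need only the easy upper bounds.

\begin{proposition}\label{flat}
Flat tori satisfy $J\leq32/\sqrt3$, and flat Klein bottles satisfy $J\leq16$. For small $\varepsilon>0$ there are smooth metrics on the torus and on the Klein bottle with, respectively,
\[
J=\frac{32}{\sqrt3}\left(1+\frac{\varepsilon^2}{18}+O(\varepsilon^4)\right)
\qquad\text{and}\qquad J=16(1+\varepsilon).
\]
\end{proposition}

\begin{proof}
A flat torus has a simple closed geodesic of length $\ell$ with $\ell^2\leq2A/\sqrt3$. Two parallel copies bisect the torus, so $h\leq4\ell/A$ and $J\leq32/\sqrt3$. A flat Klein bottle is the quotient of the plane by the group generated by
\begin{equation}\label{klein}
(x,y)\mapsto(x+p,-y),\qquad (x,y)\mapsto(x,y+b).
\end{equation}
It has area $pb$. It is bisected by two vertical circles, of total length $2b$, and also by the curve $y=b/4$, of length $2p$. Hence $J\leq16$.

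To define the new torus, let
\[
u(s)=\frac{\sqrt{s^2-1/4}}{s^2},\qquad
\bar u=\int_0^1u(1+\varepsilon\cos2\pi t)\,dt,\qquad b=\frac{3}{4\bar u}.
\]
Since $u(1)=\sqrt3/2$ and $u''(1)=1/(3\sqrt3)$,
\[
\bar u=\frac{\sqrt3}{2}\left(1+\frac{\varepsilon^2}{18}+O(\varepsilon^4)\right).
\]
Take the metric \eqref{metric} with $f=1+\varepsilon\cos(2\pi y/b)$, and divide the plane by the lattice generated by $(1,0)$ and $(1/2,b)$. Put $h_0=4/b$.

To define the new Klein bottle, take $p=1$ and $b=1+\varepsilon$ in \eqref{klein}, and take the metric \eqref{metric} with $f=1-\varepsilon\cos(4\pi y/b)$. Put $h_0=4$.

In both cases $A=b$, and $h_0^2A$ is the value of $J$ in the statement. The curves $y=0$ and $y=b/2$ on the torus, and the curve $y=b/4$ on the Klein bottle, show that $h\leq h_0$. Suppose that a smooth region $E$ satisfies
\begin{equation}\label{bad}
P(E)<h_0\,m(E).
\end{equation}
Then $P(E)<h_0A/2$, which is $2$ on the torus and $2b$ on the Klein bottle.

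We first remove the contractible components of $\partial E$ and pay for the change of area by the isoperimetric inequality, as Morgan and Ros \cite{MR} do with small spheres. Let $L$ be the total length of these components. They bound discs which lift to the plane, where $g\geq(1-\varepsilon)^2(dx^2+dy^2)$. The areas of the discs therefore add up to at most
\[
\frac{L^2}{4\pi(1-\varepsilon)^2}\leq\frac{h_0^2A}{8\pi(1-\varepsilon)^2}\cdot\frac{L}{h_0}\leq\frac{L}{h_0}
\]
for small $\varepsilon$, because $16<32/\sqrt3<8\pi$. Take the symmetric difference of $E$ with each disc in turn. This lowers $P$ by $L$ and changes $m$ by at most $L/h_0$, so it preserves \eqref{bad}. Thus we may assume that no component of $\partial E$ is contractible. By \eqref{bad}, $\partial E$ is not empty.

Consider the torus. The boundary of $E$ consists of at least two parallel curves. Each lifts to an arc with displacement $(\xi,nb)$, where $n\in\mathbb{Z}$ and $\xi\in n/2+\mathbb{Z}$. The closed forms
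\[
\pm\tfrac12\,dx\pm u(f(y))\,dy
\]
have norm $1$ in the metric \eqref{metric}. So each curve has length at least
\[
\tfrac12|\xi|+|n|\,b\bar u=\tfrac12|\xi|+\tfrac34|n|.
\]
This is at least $1$ if $n\neq0$, contrary to $P(E)<2$. Hence the curves are homotopic to horizontal circles. Each has length at least $1-\varepsilon$, so there are exactly two.

The annulus $E$ lifts to $(\mathbb{R}/\mathbb{Z})\times\mathbb{R}$. By Stokes' theorem the mean heights of its boundary curves satisfy $|\bar y_1-\bar y_2|=|E|$. Write $m=m(E)$. Proposition \ref{circles} gives
\[
P(E)\geq f(\bar y_1)+f(\bar y_2)\geq2-2\varepsilon\cos\frac{\pi m}{b}
\geq2-2\pi\varepsilon\left(\frac12-\frac mb\right)\geq\frac{4m}{b},
\]
which contradicts \eqref{bad}.

Consider the Klein bottle. A two-sided noncontractible simple closed curve is of one of two kinds \cite{L}. Either it is nonseparating and its lifts have displacement $\pm(0,b)$, or it separates the surface into two M\"obius bands and its lifts have displacement $\pm(2,0)$. The first kind has length at least $\int_0^b dy/f\geq b$, since $f$ has mean value $1$. The second has length at least $2(1-\varepsilon)\geq b$. As $P(E)<2b$, the boundary of $E$ is a single curve, necessarily of the second kind.

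Thus $E$ is a M\"obius band. Its fundamental group is generated by a deck transformation $\sigma(x,y)=(x+1,kb-y)$ with $k\in\mathbb{Z}$. Its double cover lifts to an annulus in $(\mathbb{R}/2\mathbb{Z})\times\mathbb{R}$ bounded by curves $\gamma$ and $\sigma\gamma$, of mean heights $\bar y$ and $kb-\bar y$. Hence $|E|=|2\bar y-kb|$, and Proposition \ref{circles} gives
\[
P(E)\geq2f(\bar y)=2-2\varepsilon\cos\frac{2\pi m}{b}\geq4m.
\]
The last inequality holds because the difference of its two sides is decreasing in $m$ and vanishes at $m=b/2$. Again this contradicts \eqref{bad}.
\end{proof}

A hyperbolic metric can be improved to first order. We allow cusps, since they may appear in the limit of a maximizing sequence.

\begin{proposition}\label{hyp}
Let $(X,g)$ be a connected complete hyperbolic surface of finite area, orientable or not. There is a smooth function $\psi$, constant outside a compact set, such that
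\[
J(e^{2t\psi}g)>J(g)\qquad\text{for all small }t>0.
\]
\end{proposition}

\begin{proof}
Let $c\geq0$ be the number of cusps. By a \emph{horoball} we mean an embedded cusp neighborhood $\{y<r\}$, with metric
\[
y^2dx^2+y^{-2}dy^2,\qquad x\in\mathbb{R}/\mathbb{Z},\quad y>0.
\]
Its area and the length of its boundary both equal $r$, so $h\leq1$ if $c>0$. The field $y\,\partial_y$ has length $1$ and divergence $1$. Therefore
\begin{equation}\label{horo}
P(F)\geq|F|
\end{equation}
for any set $F$ contained in a union of horoballs with disjoint closures. As is well known, $h>0$; see \cite{B}.

\medskip
\emph{The minimizers.} Call $E$ a Cheeger set if $0<|E|\leq A/2$ and $P(E)=h|E|$. Such a set minimizes perimeter for its area. So its boundary is smooth and embedded, with the same constant curvature $\kappa$ on all components \cite{M}. It has finite length, so its components are closed curves. Lifting them to the hyperbolic plane, as in \cite{AM}, we see that they are circles bounding round discs if $|\kappa|>1$, horocycles bounding horoballs if $|\kappa|=1$, and curves at constant distance from closed geodesics if $|\kappa|<1$.

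When $|\kappa|\geq1$, let $F$ be the one of $E$ and $X\setminus E$ toward which the curves bend. None of the discs or horoballs contains another boundary curve, since an outermost such curve would have $F$ on both sides. So $F$ is a finite union of discs or of horoballs, with disjoint closures.

We claim that $|\kappa|>1$ is impossible. A round disc of area $v$ has perimeter $(v^2+4\pi v)^{1/2}$, a subadditive function of $v$. Hence $P(F)^2\geq|F|^2+4\pi|F|$. Whether $|F|$ is smaller or larger than $A/2$, this gives
\begin{equation}\label{disc}
h^2\geq1+\frac{8\pi}{A}.
\end{equation}
In particular $X$ is closed. Let $\ell$ be the length of a shortest closed geodesic. There is an embedded disc of radius $\ell/2$, so $\pi\ell^2/4\leq A$. The $r$-neighborhood of the geodesic has area
\[
V(r)=\int\sinh\left(\min\{r,\rho(\nu)\}\right)d\nu,
\]
where $\rho$ is the distance to the cut locus and the integral is over the unit normal bundle, of length $2\ell$. Let $\mu\leq2\ell$ be the measure of $\{\rho>r\}$. For almost every $r$, the neighborhood has perimeter $V'=\mu\cosh r$, while $V\geq\mu\sinh r$. So $(V')^2\leq V^2+4\ell^2$. Letting $V$ increase to $A/2$, we obtain
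\begin{equation}\label{tube}
h^2\leq1+\frac{16\ell^2}{A^2}\leq1+\frac{64}{\pi A}.
\end{equation}
This contradicts \eqref{disc}, because $8<\pi^2$.

If $|\kappa|=1$, then $P(F)=|F|$. Since $h\leq1$, this forces $h=1$ and $|F|\leq A/2$.

We claim that $h=1$ implies $c\leq3$. Suppose that $c\geq4$. Grow horoballs of equal area $r$ in all the cusps, until one of them first touches itself or another. There is a gap next to the point of tangency, so $cr<A$. The one or two horoballs that touch form a set whose area is at most $2r<A/2$ and whose perimeter is at most its area. It is a Cheeger set with a singular boundary point, which is impossible.

Finally let $\kappa=\tanh d$, with $d\in\mathbb{R}$. Then $P(E)=\lambda\cosh d$, where $\lambda\leq hA/2$ is the total length of the corresponding closed geodesics, counted with multiplicity. There are only finitely many closed geodesics of bounded length, and hence finitely many possible $\lambda$. By Gauss--Bonnet, $|E|=\kappa P(E)-2\pi\chi(E)$. So there are finitely many possible $\chi(E)$, and
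\[
\lambda\cosh d=h\left(\lambda\sinh d-2\pi\chi(E)\right).
\]
This equation has at most two solutions $d$. Consequently the boundaries of all Cheeger sets with $|\kappa|<1$ lie in a single finite union $\Gamma$ of closed curves. The areas of these sets are at least some $v_0>0$.

\medskip
\emph{The function $\psi$.} For a bounded smooth function $\psi$ and a set $F$, put
\[
D_\psi(F)=\frac1{P(F)}\int_{\partial F}\psi-\frac2{|F|}\int_F\psi+\frac1A\int_X\psi .
\]
Let a subscript $t$ refer to the metric $e^{2t\psi}g$. Then, uniformly in $F$,
\begin{equation}\label{expand}
\frac{P_t(F)\sqrt{A_t}}{|F|_t}=\frac{P(F)\sqrt A}{|F|}\left(1+tD_\psi(F)+O(t^2)\right).
\end{equation}

Choose $r_0>0$ so small that $8cr_0\leq A$ and the closed horoballs $\{y\leq2r_0\}$ are disjoint from each other and from $\Gamma$. We also require each of them to miss all horoballs of area at most $A/2$ about the other cusps. This is possible because a horoball of bounded area lies within bounded distance of a fixed small horoball about its own cusp.

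Let $\zeta(y)$ be smooth and nonincreasing, equal to $1$ for $y\leq r_0$ and to $0$ for $y\geq2r_0$. Put $I=\int_0^\infty\zeta\,dy\leq2r_0$. Regard $\zeta$ as a function on $X$ supported in the cusps, with $\zeta=0$ if $X$ is closed. Its mean value is $cI/A\leq1/4$. Let $\varphi:X\to[0,1]$ be smooth and equal to $1$ on $\Gamma$, with compact support outside the horoballs $\{y\leq2r_0\}$. Since $\Gamma$ is compact and has area zero, $\int_X\varphi$ can be made as small as we like. Set
\[
\psi=\varphi-\zeta/4.
\]

If $E$ is a Cheeger set with $|\kappa|<1$, then
\begin{equation}\label{D1}
D_\psi(E)\geq1-\frac{2}{v_0}\int_X\varphi-\frac1{16}>0,
\end{equation}
provided that $\int_X\varphi$ is small.

Next suppose that $h=1$, so that $c\leq3$. Let $F$ be a union of horoballs with disjoint closures and total area at most $A/2$. For $0<r\leq A/2$ we have
\[
2\int_0^r\zeta\,dy-r\zeta(r)\geq\frac{4I}{A}\,r .
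\]
Indeed, for $r\geq2r_0$ the left side is $2I$. For $r\leq2r_0$ it is at least $\int_0^r\zeta\,dy\geq rI/(2r_0)$, since $\zeta$ is nonincreasing. Summing over the horoballs gives $D_{-\zeta}(F)\geq(4-c)I/A\geq I/A$. If $F$ meets the support of $\varphi$, then $|F|\geq2r_0$. Therefore
\begin{equation}\label{D2}
D_\psi(F)\geq\frac{I}{4A}-\frac1{r_0}\int_X\varphi>0,
\end{equation}
again provided that $\int_X\varphi$ is small. We fix such a $\varphi$.

\medskip
\emph{Comparison.} Suppose that $J(e^{2t_j\psi}g)\leq J(g)$ for a sequence $t_j\downarrow0$. Then there are smooth regions $E_j$ with
\[
\frac{P_{t_j}(E_j)\sqrt{A_{t_j}}}{m_{t_j}(E_j)}\leq h\sqrt A\,(1+t_j^2).
\]
Passing to complements, we may assume that $|E_j|\leq A/2$. Then $P(E_j)/|E_j|\to h$. By \eqref{expand}, we get a contradiction if, along a subsequence, we can choose $F_j\in\{E_j,X\setminus E_j\}$ with
\begin{equation}\label{goal}
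P(F_j)\geq h|F_j|\qquad\text{and}\qquad\liminf D_\psi(F_j)>0.
\end{equation}
The first condition always holds for $F_j=E_j$.

The perimeters are bounded and $X$ has finite area, so a subsequence of the $E_j$ converges in $L^1$ to a set $E$. Suppose first that $|E|=0$. On any smooth compact connected domain $K$, the relative isoperimetric inequality gives
\[
|E_j\cap K|\leq C_KP(E_j)^2=o(|E_j|).
\]
So $X$ has cusps, and the mean value of $\psi$ on $E_j$ tends to $-1/4$. Since $\psi\geq-1/4$,
\[
\liminf D_\psi(E_j)\geq-\tfrac14+\tfrac12-\tfrac1{16}>0,
\]
and \eqref{goal} holds with $F_j=E_j$.

Suppose now that $|E|>0$. By lower semicontinuity, $E$ is a Cheeger set and $P(E_j)\to P(E)$. Hence the perimeter measures converge against bounded continuous functions. So $D_\psi(E_j)\to D_\psi(E)$, and likewise for the complements. If $|\kappa|<1$, or if $E$ is a union of horoballs, then \eqref{D1} or \eqref{D2} gives \eqref{goal} with $F_j=E_j$.

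In the remaining case $h=1$ and $F=X\setminus E$ is a union of horoballs of total area $A/2$. Take $F_j=X\setminus E_j$. The second condition in \eqref{goal} follows from \eqref{D2}. For the first, fix a thin closed band of horocycles just outside each horoball of $F$, disjoint from $\overline F$. Both the area and the perimeter of $F_j$ in these bands tend to $0$. So for large $j$ each band contains a horocycle which misses $\overline{F_j}$. These horocycles split $F_j$ into two parts without creating any boundary. The part on the side of the cusps satisfies \eqref{horo}. The other part has small area, so it satisfies the same inequality because $h=1$. Adding, we get $P(F_j)\geq|F_j|$, as required.
\end{proof}

We can now answer the question.

\begin{theorem}\label{main}
Let $M$ be a closed connected surface with $\chi(M)\leq0$. There is a smooth metric $g$ on $M$ such that
\[
J(g)>\sup\{J(g_0):g_0\text{ is a metric of constant curvature on }M\}.
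\]
If $\chi(M)<0$, then $g$ may be chosen with negative curvature.
\end{theorem}

\begin{proof}
The case $\chi(M)=0$ is Proposition \ref{flat}. Let $\chi(M)<0$. All hyperbolic metrics on $M$ have area $A_0=-2\pi\chi(M)$. Choose a sequence $g_j$ of them whose Cheeger constants tend to the supremum $h_*$. This supremum is positive, and it is finite by \eqref{tube}, whose proof applies to every closed hyperbolic surface.

We use the Deligne--Mumford compactness theorem; see \cite[Ch.~IV]{Hu}, and \cite{S} for nonorientable surfaces. Along a subsequence, it provides a complete hyperbolic surface $(X,g_\infty)$ of area $A_0$, possibly disconnected, with the following property. There are diffeomorphisms from $X$ onto the complements in $(M,g_j)$ of finitely many disjoint simple closed geodesics, under which $g_j\to g_\infty$ smoothly on compact sets. A two-sided geodesic gives two cusps of $X$, and a one-sided geodesic gives one. Let $c$ be the number of cusps.

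Given a region in $X$, remove its intersection with the horoballs $\{y<\delta\}$. This adds at most $c\delta$ to its perimeter and removes at most $c\delta$ of its area. The result is relatively compact, so it can be used as a competitor in $(M,g_j)$. Letting $j\to\infty$ and then $\delta\to0$ shows that $h(g_\infty)\geq h_*$. In particular $X$ is connected.

Proposition \ref{hyp} gives a negatively curved metric $g'$ on $X$ with $J(g')>h_*^2A_0$. If $c=0$ we are done. Otherwise, scale $g'$ so that it agrees with $g_\infty$ far out in the cusps. From now on $h$ and $A$ refer to $g'$. Note that $h\leq1$.

For small $\delta$, remove the horoballs $\{y<\delta\}$ from $X$. Glue the boundary circles isometrically in pairs, or to themselves by the antipodal map, so as to recover $M$. The resulting surface $M_\delta$ has a continuous metric and area $A-c\delta$. We claim that
\begin{equation}\label{glue}
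h(M_\delta)\geq\left(1-\frac{4c\sqrt\delta}{A}\right)h .
\end{equation}

Let $E\subset M_\delta$ be a smooth region with $|E|\leq A/2$. Since $h\leq1$, we may assume that $P(E)\leq A/2$. The band $\delta<y<\sqrt\delta$ has width $\frac12\log(1/\delta)$, which exceeds $A/2$ for small $\delta$. So in each cusp this band contains a horocycle $y=y_i$ which misses $\partial E$. Let $K$ be the compact part of $X$ bounded by these horocycles.

Let $E'\subset X$ be the union of $E\cap K$ with those horoballs $\{y<y_i\}$ whose boundaries lie in $E$. Let $E''$ be the part of $E$ in the bands $\delta<y<y_i$ of the other cusps. The field $(y-\delta)\partial_y$ has length at most $1$ and divergence $1$, and it vanishes on $y=\delta$. So the length of $\partial E$ inside those bands is at least $|E''|$. Hence
\[
P(E)\geq P(E')+|E''|,\qquad |E|\leq|E'|+|E''|,\qquad |E'|\leq\frac A2+c\sqrt\delta .
\]
The last inequality gives $m(E')\geq(1-4c\sqrt\delta/A)|E'|$. Since $P(E')\geq h\,m(E')$ and $h\leq1$, we obtain \eqref{glue}.

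Thus $J(M_\delta)>h_*^2A_0$ for small $\delta$. Near each gluing circle, or on the double cover of its neighborhood, the metric is $ds^2+w(s)^2dx^2$ with $w=\delta e^{|s|}$. Replace $w$ by a smooth even function with positive second derivative which is uniformly close to $w$ and agrees with it outside a small interval. The curvature $-w''/w$ is then negative, and $J$ changes as little as we like.
\end{proof}

\begin{remark}\label{ricci}
Manning \cite{Man} proved that the volume entropy of a negatively curved surface decreases along the normalized Ricci flow. One may ask whether the Cheeger constant increases; see Williams \cite{W} for this question on spheres. In negative curvature it need not, even arbitrarily near a given closed hyperbolic surface $(X,g)$. Scale the metric $e^{2t\psi}g$ of Proposition \ref{hyp} to have the area of $g$. For small $t$ it has negative curvature and a larger Cheeger constant than $g$. By Hamilton \cite{Ha}, the normalized flow starting there converges to $g$. So the Cheeger constant eventually falls below its initial value.
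\end{remark}

\begin{remark}
The tori of Proposition \ref{flat} converge smoothly to the hexagonal torus as $\varepsilon\to0$, so the hexagonal torus is not even a local maximizer. Their Cheeger constant is attained by regions of half the area. Hence they also need a longer bisecting system of curves than any flat torus of the same area.
\end{remark}

\end{document}
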